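\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\title{A short computation of the norms of \\ vector valued holomorphic discrete series representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
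\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
We give a short uniform proof of Nakahama's formulas for the weighted Bergman norm on the $K$-types of
vector-valued holomorphic discrete series representations. It combines a commutator identity from vector
coherent state theory with a criterion that can be checked in a few lines for each group.
The same argument proves Nakahama's conjecture for $E_{6(-14)}$.
\end{abstract}

\section{Introduction}
Our aim is to prove the main results of Nakahama \cite[Theorems 1.1--1.5]{N} by one short argument,
which also settles the exceptional case that he left as a conjecture.

Let $G$ be a simple Lie group of Hermitian type with maximal compact subgroup $K$, and realize $G/K$ as a
bounded domain $D\subset\fp^+$. An irreducible representation $(\tau,V)$ of $K$, or of a cover of $K$, and a
parameter $\lambda$ define a representation $\tau_\lambda$ of the universal cover $\tilde G$ on the space
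$\cO(D,V)$ of holomorphic functions. Its $K$-finite vectors are the polynomials
$\cP(\fp^+,V)=\cP(\fp^+)\otimes V$. They carry the invariant weighted Bergman inner product
$\langle\cdot,\cdot\rangle_{\lambda,\tau}$ and the Fischer inner product $\langle\cdot,\cdot\rangle_{F,\tau}$,
normalized to agree on constants (Section \ref{HDS}). The problem is to find the ratio
\[ R(f):=\Vert f\Vert_{\lambda,\tau}^2\big/\Vert f\Vert_{F,\tau}^2 \]
on each $K$-type. Its poles and signs govern reducibility and unitarizability.

Faraut and Kor\'anyi \cite{FK} solved the problem for $V=\BC$. Some vector-valued cases were treated by
\O rsted--Zhang \cite{OZ1,OZ2} and Hwang--Liu--Zhang \cite{HLZ}. Nakahama \cite{N} obtained
Theorems \ref{sp}--\ref{spin} below. For tube domains he used integrals over symmetric cones and spherical
vectors in tensor products. For the other domains he needed three further arguments: a direct matrix integral,
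an embedding into a larger group, and an induction using a subgroup of rank one.

The method used here is already visible for $G=SU(1,1)$. The adjoint of $d/dw$ is multiplication by $w$ for the
Fischer product, and it is $w(\lambda+w\,d/dw)$ for the Bergman product. The diagonal operator
$Sw^m=(\lambda)_mw^m$, where $(\lambda)_m=\lambda(\lambda+1)\cdots(\lambda+m-1)$, intertwines these two adjoints.
Induction on the degree gives $\langle Sf,g\rangle_\lambda=\langle f,g\rangle_F$, so $R(w^m)=1/(\lambda)_m$.

For general $G$ the two adjoints of a directional derivative are a multiplication operator $z$ and
$\lambda z+[\Lambda,z]$, where $\Lambda$ is built from Casimir operators of $K$ (Lemma \ref{comm}).
This identity, and the recursion for norms that it implies, are not new. They are the basis of the
``$K$-matrix'' method of Rowe \cite{R1} and Rowe--Rosensteel--Carr \cite{RRC}, who applied it to the
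symplectic groups; see \cite{He,R2} for other Lie algebras. The spectrum generating operators of
Branson--\'Olafsson--\O rsted \cite{BOO} are a similar device for principal series.
What we add is a criterion (Theorem \ref{key}) that solves the recursion in closed form. It asks only for
a quadratic identity among the weights of the fiber and a monotonicity property. We never compute a matrix
element of $z$, or even decide whether it vanishes. Multiplicities cause no difficulty, and tube and non-tube
domains are treated alike.

We now state the results. We write $V_\nu$ for the irreducible module with highest weight $\nu$,
$V_\nu^\vee$ for its dual, and $\BC_a$ for the character $\chi^a$ of Section \ref{root}.
Put $\BZ^r_{++}=\{\bm\in\BZ^r:m_1\ge\cdots\ge m_r\ge0\}$ and $|\bm|=\sum_j m_j$.
Throughout, $r$ is the real rank of $G$ and $\bm$ runs over $\BZ^r_{++}$. We set $m_j=0$ for $j>r$.
Convergence means convergence of the Bergman norm of every polynomial.

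\begin{theorem}\label{sp}
Let $G=Sp(r,\BR)$ and $V=V^\vee_{\ve_1+\cdots+\ve_k}$, $0\le k\le r-1$. The norm converges for $\Re\lambda>r$.
The space $\cP(\fp^+,V)$ is the direct sum of the modules $V^\vee_{2\bm+\bk}$, where $\bk\in\{0,1\}^r$,
$|\bk|=k$ and $\bm+\bk\in\BZ^r_{++}$. On this summand
\[ R=\frac{\prod_{j=1}^k\left(\lambda-\frac12(j-1)\right)}{\prod_{j=1}^r\left(\lambda-\frac12(j-1)\right)_{m_j+k_j}}. \]
\end{theorem}

\begin{theorem}\label{su}
Let $G=SU(q,s)$, with $q,s\ge1$ arbitrary, and $V=\BC\boxtimes V_\bk^{(s)}$, $\bk\in\BZ^s_{++}$.
The norm converges for $\Re\lambda+k_s>q+s-1$. We have
\[ \cP(\fp^+,V)=\bigoplus_{\bm}\bigoplus_{\bn}c^\bn_{\bk,\bm}\,V_\bm^{(q)\vee}\boxtimes V_\bn^{(s)}, \]
where $c^\bn_{\bk,\bm}$ is the multiplicity of $V^{(s)}_\bn$ in the $U(s)$-module
$V^{(s)}_\bm\otimes V^{(s)}_\bk$, which vanishes unless $\bn-\bm$ is a weight of $V_\bk^{(s)}$.
On the whole isotypic component of $V_\bm^{(q)\vee}\boxtimes V_\bn^{(s)}$,
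\[ R=\prod_{j=1}^s\frac{(\lambda-(j-1))_{k_j}}{(\lambda-(j-1))_{n_j}}. \]
\end{theorem}

\begin{theorem}\label{sostar}
Let $G=SO^*(2s)$, $s\ge3$, so that $r=\lfloor s/2\rfloor$, and put $t=\lceil s/2\rceil$. Let $k\in\BZ_{\ge0}$,
and let $\bk$ run over the elements of $\BZ_{\ge0}^t$ with $|\bk|=k$. Terms in square brackets are present only
for odd $s$. For both of the following fibers the norm converges for $\Re\lambda>2s-3$.
\begin{enumerate}
\item For $V=V^\vee_{(k,0,\ldots,0)}$, the space $\cP(\fp^+,V)$ is the direct sum of the modules
\[ V^\vee_{(m_1+k_1,m_1,\ldots,m_r+k_r,m_r,[k_{r+1}])}\qquad(k_j\le m_{j-1}-m_j\text{ for }1<j\le t), \]
and on this summand
\[ R=\frac{(\lambda)_k}{\prod_{j=1}^r(\lambda-2(j-1))_{m_j+k_j}\,\bigl[(\lambda-2r)_{k_{r+1}}\bigr]}. \]
\item For $V=V^\vee_{(k/2,\ldots,k/2,-k/2)}$, it is the direct sum of the modules
\[ V^\vee_{(m_1,m_1-k_1,\ldots,m_r,m_r-k_r,[-k_{r+1}])+(k/2,\ldots,k/2)}\qquad(k_j\le m_j-m_{j+1}\text{ for }1\le j<t), \]
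and on this summand
\[ R=\frac{\prod_{j=1}^{t-1}(\lambda-2(j-1))_k}
{\prod_{j=1}^r(\lambda-2(j-1))_{m_j-k_j+k}\,\bigl[(\lambda-2r+1)_{k-k_{r+1}}\bigr]}. \]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{spin}
Let $G=Spin_0(2,n)$, $n\ge3$. Let $V=\BC_{-k}\boxtimes V_{(k,\ldots,k,\pm k)}$ with $k\in\frac12\BZ_{\ge0}$ if $n$ is even,
and $V=\BC_{-k}\boxtimes V_{(k,\ldots,k)}$ with $k\in\{0,\frac12\}$ if $n$ is odd.
The norm converges for $\Re\lambda>n-1$. The space $\cP(\fp^+,V)$ is the direct sum of the modules
\[ \BC_{-(|\bm|+k)}\boxtimes V_{(m_1-m_2+l,k,\ldots,k,\pm l)}\quad(n\text{ even}),\qquad
\BC_{-(|\bm|+k)}\boxtimes V_{(m_1-m_2+l,k,\ldots,k)}\quad(n\text{ odd}), \]
where $l\in\{-k,-k+1,\ldots,k\}$ and $m_1-m_2+l\ge k$. On this summand
\[ R=\frac{(\lambda)_{2k}}{(\lambda)_{m_1+k+l}\left(\lambda-\frac{n-2}{2}\right)_{m_2+k-l}}. \]
\end{theorem}

The ratio in the next theorem is \cite[Conjecture 5.11]{N}. We know of no earlier proof.

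\begin{theorem}\label{e6}
Let $G=E_{6(-14)}$ and $V=\BC_{-k/2}\boxtimes V_{(k,0,0,0,0)}$, $k\in\BZ_{\ge0}$. The norm converges for
$\Re\lambda>11$. The space $\cP(\fp^+,V)$ is the direct sum of the modules
\[ \BC_{-\frac34|\bm|-\frac k2}\boxtimes
V_{\left(\frac{m_1+m_2}2+k_1-k_4,\frac{m_1-m_2}2+k_2,\frac{m_1-m_2}2,\frac{m_1-m_2}2,-\frac{m_1-m_2}2+k_3\right)}, \]
where $\bk\in\BZ_{\ge0}^4$, $|\bk|=k$, $k_2+k_4\le m_2$ and $k_3\le m_1-m_2$. On this summand
\[ R=\frac{(\lambda)_k(\lambda-3)_k}
{(\lambda)_{m_1+k_1+k_2}(\lambda-3)_{m_2+k_1+k_3}(\lambda-4)_{k_2+k_3+k_4}(\lambda-7)_{k_4}}. \]
\end{theorem}

Section 2 fixes the notation and recalls two classical decomposition theorems. Section 3 proves the
criterion. It also evaluates, for every fiber at once, the normalizing constant of the Bergman product, which
\cite{N} finds case by case. Section 4 deduces the five theorems, and Section 5 gives an application to
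unitarizability. No result of \cite{N} is used.

\section{Preliminaries}
\subsection{Root decomposition}\label{root}
The facts in this subsection are standard; see \cite{FKKLR,H}.
Write $\fg=\fk\oplus\fp$ and $\fg^\BC=\fp^+\oplus\fk^\BC\oplus\fp^-$, and put $n=\dim\fp^+$.
Fix a Cartan subalgebra in $\fk$ and a positive system containing the set $\Delta_{\fp^+}$ of roots of $\fp^+$.
Let $\rho$ and $\rho_\fk$ be the half sums of the positive roots of $\fg^\BC$ and $\fk^\BC$.
Normalize the invariant bilinear form $(\cdot,\cdot)$ on $\fg^\BC$ so that long roots have squared length $2$.
Let $X\mapsto X^*$ be the antilinear map equal to $-1$ on $\fk$ and to $1$ on $\fp$.
Then $(x|y):=(x,y^*)$ is a Hermitian inner product on $\fp^+$, with Lebesgue measure $dw$.

Let $\gamma_1>\cdots>\gamma_r$ be Harish-Chandra's strongly orthogonal roots in $\Delta_{\fp^+}$, starting from the
highest root. They are long. Choose unit root vectors $e_j$ for them, so that $h_j=[e_j,e_j^*]$ is the coroot of $\gamma_j$.
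On $\sum\theta_j(e_j+e_j^*)$ the positive restricted roots take the values $\theta_i\pm\theta_j$, $2\theta_j$, $\theta_j$,
with multiplicities $d$, $1$, $2b$. Put $p=2+(r-1)d+b$ and $\chi=\det(\Ad|_{\fp^+})^{1/p}$.
Then $d\chi$ is orthogonal to the compact roots, $(d\chi,\beta)=1$ for $\beta\in\Delta_{\fp^+}$,
$d\chi([x,y^*])=(x|y)$, and $\rho=\rho_\fk+\frac p2d\chi$.

The domain $D$ consists of the points $w=\Ad(k)\sum_j\sqrt{x_j}\,e_j$ with $k\in K$ and $0\le x_j<1$.
At such a point $|w|^2=\sum_j x_j$, and the Bergman operator and the generic norm are
\begin{equation}\label{Bh}
B(w)=k\exp\Bigl(\sum_j\log(1-x_j)h_j\Bigr)k^{-1},\qquad h(w)=\prod_j(1-x_j).
\end{equation}
On $K$-invariant functions, $dw$ is a constant multiple of
\begin{equation}\label{polar}
J(x)\,dx,\qquad J(x)=\prod_jx_j^b\prod_{i<j}|x_i-x_j|^d.
\end{equation}
Finally we put
\[ Q(\nu):=(\nu,\nu+2\rho_\fk),\qquad a_j:=\tfrac12(\rho_\fk,\gamma_1-\gamma_j)\quad(1\le j\le r). \]
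For dominant $\nu$, the Casimir element of $\fk^\BC$ acts on $V_\nu$ and on $V_\nu^\vee$ by $Q(\nu)$.

\subsection{Polynomials and tensor products}
Put $\gamma_\bm=\sum_j m_j\gamma_j$, and let $\be_i$ denote the $i$-th standard unit vector.

\begin{theorem}[Hua--Kostant--Schmid, \cite{Sc}]\label{HKS}
Under $K$ we have $\cP(\fp^+)=\bigoplus_{\bm\in\BZ^r_{++}}\cP_\bm$, where $\cP_\bm\simeq V^\vee_{\gamma_\bm}$ consists of
homogeneous polynomials of degree $|\bm|$.
\end{theorem}

From now on $V=V_\mu^\vee$. Recall that the highest weight of a constituent of $V_\xi\otimes V_\eta$ is $\xi$ plus a
weight of $V_\eta$. So each constituent of $\cP_\bm\otimes V$ has the form
\[ V_\nu^\vee,\qquad\nu=\gamma_\bm+\omega,\qquad\omega\text{ a weight of }V_\mu. \]
We call the pairs $(\bm,\omega)$ that occur \emph{labels}, and we write $W_{\bm,\omega}$ for the corresponding isotypic
component of $\cP_\bm\otimes V$. Thus $\cP(\fp^+,V)=\bigoplus W_{\bm,\omega}$, and $W_{\mathbf0,\mu}=V$.
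A label $(\bm',\omega')$ is a \emph{successor} of $(\bm,\omega)$ if
\[ \bm'=\bm+\be_i\ \text{ for some }i,\qquad\text{and}\qquad\nu'-\nu\in\Delta_{\fp^+}. \]
For $v\in\fp^+$, let $z_v$ be multiplication by the linear function $w\mapsto(w|v)$, and let $\partial_v$ be the
derivative in the direction $v$.

\begin{lemma}\label{succ}
The operator $z_v$ maps $W_{\bm,\omega}$ into the sum of the spaces $W_{\bm',\omega'}$ attached to its successors.
\end{lemma}
\begin{proof}
Multiplication by linear functions is $K$-equivariant, and the constituents of $(\fp^+)^\vee\otimes V_\nu^\vee$
have the form $V_{\nu+\beta}^\vee$ with $\beta\in\Delta_{\fp^+}$. This gives the condition on $\nu'$.
For $V=\BC$ it shows that $z_v\cP_\bm$ has a component in $\cP_{\bm'}$ only if
$\gamma_{\bm'}-\gamma_\bm\in\Delta_{\fp^+}$. Then $2\sum_j(m_j'-m_j)^2\le2$ and $|\bm'|=|\bm|+1$, so $\bm'=\bm+\be_i$.
\end{proof}

To list the labels we use the following case of Littelmann's rule. For $\mathfrak{gl}(s)$ it gives the Pieri rules.

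\begin{theorem}[\cite{L}, {\cite[Corollary 2.16]{St}}]\label{rule}
Suppose that the weights of $V_\varpi$ form one Weyl group orbit. Write $\eta\le\eta'$ if $\eta'-\eta$ is a sum of
positive roots. For $\xi$ dominant and $M\in\BZ_{\ge0}$,
\[ V_\xi\otimes V_{M\varpi}=\bigoplus V_{\xi+\eta_1+\cdots+\eta_M}, \]
summed over the chains $\eta_1\le\cdots\le\eta_M$ of weights of $V_\varpi$ for which every
$\xi+\eta_1+\cdots+\eta_i$ is dominant.
\end{theorem}

For $\mathfrak{so}(2s)$ and $\varpi=\ve_1$ the weights are
$-\ve_1<\cdots<-\ve_{s-1}<\pm\ve_s<\ve_{s-1}<\cdots<\ve_1$, where $\ve_s$ and $-\ve_s$ are incomparable.
Take $\xi=(x+y,x,\ldots,x)$, with $s\ge3$ or $y=0$. The only steps that can preserve dominance are, in this order,
$-\ve_1$, $-\ve_s$, $\ve_2$, $\ve_1$. Denoting their numbers by $k_4,k_3,k_2,k_1$, we get
\begin{equation}\label{sorule}
V_\xi\otimes V_{M\ve_1}=\bigoplus_{\substack{\bk\in\BZ_{\ge0}^4,\ |\bk|=M\\ k_2+k_4\le y,\ k_3\le2x}}
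V_{\xi+(k_1-k_4)\ve_1+k_2\ve_2-k_3\ve_s}.
\end{equation}

\section{Norm computation: General theory}
\subsection{Holomorphic discrete series representation}\label{HDS}
Define the cocycle $\kappa$ by $g\exp(w)\in\exp(gw)\kappa(g,w)\exp(\fp^-)$, and lift it to the universal covers.
The representation and the two inner products are
\begin{align*}
\tau_\lambda(g)f(w)&=\chi(\kappa(g^{-1},w))^\lambda\,\tau(\kappa(g^{-1},w))^{-1}f(g^{-1}w),\\
\langle f,g\rangle_{\lambda,\tau}&=\frac{c_\lambda}{\pi^n}\int_D\bigl(\tau(B(w)^{-1})f(w),g(w)\bigr)_\tau\,h(w)^{\lambda-p}\,dw,\\
\langle f,g\rangle_{F,\tau}&=\frac1{\pi^n}\int_{\fp^+}(f(w),g(w))_\tau\,e^{-|w|^2}dw.
\end{align*}
Here $(\cdot,\cdot)_\tau$ is a $K$-invariant inner product on $V$, and $c_\lambda$ is chosen so that the two products
agree on constants. We drop the subscript $\tau$ from now on.

Put $k_0=\min\{(\mu,\beta):\beta\in\Delta_{\fp^+}\}$. By \eqref{Bh}, the positive operator $\tau(B(w)^{-1})$ has eigenvalues
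\begin{equation}\label{eig}
\prod_j(1-x_j)^{(\omega,\gamma_j)}\qquad(\omega\text{ a weight of }V_\mu).
\end{equation}
Each $\omega$ lies in the convex hull of the orbit of $\mu$ under the Weyl group of $\fk^\BC$, and this group preserves
$\Delta_{\fp^+}$. Hence $(\omega,\gamma_j)\ge k_0$, and the eigenvalues are at most $h(w)^{k_0}$.
By \eqref{polar}, the Bergman integral of two polynomials converges absolutely, and is holomorphic in $\lambda$, when
\begin{equation}\label{conv}
\Re\lambda+k_0>p-1.
\end{equation}

For $v\in\fp^+$ we have $d\tau_\lambda(v)=-\partial_v$. From
$\Ad(\exp(-w))v^*=v^*-[w,v^*]+\frac12[w,[w,v^*]]$ we also get
\begin{equation}\label{action}
d\tau_\lambda(v^*)f(w)=\lambda(w|v)f(w)-d\tau([w,v^*])f(w)+\tfrac12\,df_w\bigl([[w,v^*],w]\bigr).
\end{equation}
For real $\lambda$ satisfying \eqref{conv}, the Bergman product is invariant under $\tau_\lambda$ \cite{HC}.
We may differentiate this invariance under the integral sign, since for a polynomial $f$ the function
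$\tau_\lambda(g)f(w)$ is smooth on $\tilde G\times\overline D$. So $d\tau_\lambda(v+v^*)$ is skew-Hermitian on polynomials.
Taking the part antilinear in $v$ gives the first of the identities
\begin{equation}\label{adj}
\langle d\tau_\lambda(v^*)f,g\rangle_\lambda=\langle f,\partial_vg\rangle_\lambda,\qquad
\langle z_vf,g\rangle_F=\langle f,\partial_vg\rangle_F.
\end{equation}
The second is integration by parts.

\subsection{Key theorem}
Let $\pi(l)f(w)=-df_w([l,w])$ be the action of $l\in\fk^\BC$ on the variable, and let $\{l_a\}$ be an orthonormal
basis of $\fk^\BC$ for $(\cdot,\cdot)$. On $\cP(\fp^+,V)$ define
\[ C=\sum_a\bigl(\pi(l_a)+d\tau(l_a)\bigr)^2,\qquad C_0=\sum_a\pi(l_a)^2,\qquad
\Lambda=\tfrac12C-\tfrac14C_0-\tfrac14Q(\gamma_1)N, \]
where $N$ multiplies a homogeneous polynomial by its degree. The following lemma is a coordinate-free form of
Rowe's identity \cite{R1,R2}.

\begin{lemma}\label{comm}
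For $v\in\fp^+$ we have $d\tau_\lambda(v^*)=\lambda z_v+[\Lambda,z_v]$.
\end{lemma}
\begin{proof}
The operator $y_a:=[\pi(l_a),z_v]$ is multiplication by $-([l_a,w]|v)$. Invariance of the form gives
$[w,v^*]=\sum_a([l_a,w]|v)\,l_a$, so \eqref{action} reads
\[ d\tau_\lambda(v^*)=\lambda z_v+\sum_ay_a\bigl(d\tau(l_a)+\tfrac12\pi(l_a)\bigr). \]
The Casimir element acts on linear functions by $Q(\gamma_1)$, so $\sum_a[\pi(l_a),y_a]=Q(\gamma_1)z_v$. Therefore
\[ [C,z_v]=2\sum_ay_a\bigl(\pi(l_a)+d\tau(l_a)\bigr)+Q(\gamma_1)z_v,\qquad
[C_0,z_v]=2\sum_ay_a\pi(l_a)+Q(\gamma_1)z_v. \]
Together with $[N,z_v]=z_v$, these formulas prove the lemma.
\end{proof}

\begin{theorem}\label{key}
Let $t\ge r$, and extend $a_1,\ldots,a_r$ by real numbers $a_{r+1},\ldots,a_t$. Suppose that to each $\omega$
occurring in a label we have attached $\bu=\bu(\omega)\in\BZ_{\ge0}^t$, with $u_j=(\omega,\gamma_j)$ for $j\le r$.
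Attach $\bn=\bm+\bu(\omega)$ to the label $(\bm,\omega)$, and assume the following.
\begin{itemize}
\item[(A1)] The numbers $|\bu|$ and $Q(\omega)-\sum_{j=1}^t(u_j^2-2a_ju_j)$ do not depend on $\omega$.
\item[(A2)] No coordinate of $\bn$ decreases on passing from a label to a successor.
\end{itemize}
Then, for $\lambda$ satisfying \eqref{conv}, $f\in W_{\bm,\omega}$ and any $g\in\cP(\fp^+,V)$,
\[ \langle f,g\rangle_\lambda=\frac{\langle f,g\rangle_F}{s_\bn(\lambda)},\qquad\text{where}\quad
s_\bn(\lambda):=\prod_{j=1}^t\frac{(\lambda-a_j)_{n_j}}{(\lambda-a_j)_{u_j(\mu)}}. \]
Moreover $s_\bn(\lambda)$ is a polynomial in $\lambda$.
\end{theorem}
\begin{proof}
On $W_{\bm,\omega}$ the operators $C$, $C_0$, $N$ act by $Q(\gamma_\bm+\omega)$, $Q(\gamma_\bm)$, $|\bm|$.
We have $Q(\gamma_\bm+\omega)=Q(\gamma_\bm)+2(\gamma_\bm,\omega)+Q(\omega)$ and $(\gamma_i,\gamma_j)=2\delta_{ij}$.
So $\Lambda$ acts by the scalar
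\[ \Lambda_{\bm,\omega}=\sum_{j=1}^r\left(\binom{m_j}2-a_jm_j+m_ju_j\right)+\frac12Q(\omega)
=\sum_{j=1}^t\left(\binom{n_j}2-a_jn_j\right)+\text{const}, \]
where the second equality uses (A1) and $\binom{m+u}2=\binom m2+mu+\binom u2$.

Let $(\bm',\omega')$ be a successor of $(\bm,\omega)$. Then $|\bn'|=|\bn|+1$ by (A1), so (A2) forces
$\bn'=\bn+\be_j$ for some $j$. Hence $\Lambda_{\bm',\omega'}-\Lambda_{\bm,\omega}=n_j-a_j$, and
\begin{equation}\label{step}
s_{\bn'}(\lambda)=(\lambda+\Lambda_{\bm',\omega'}-\Lambda_{\bm,\omega})\,s_\bn(\lambda).
\end{equation}
By Lemma \ref{succ}, every label is reached from $(\mathbf0,\mu)$ through successors, so $s_\bn$ is a polynomial.
Let $S$ be the operator that acts on each $W_{\bm,\omega}$ by $s_\bn(\lambda)$.
Lemma \ref{succ}, \eqref{step} and Lemma \ref{comm} give
\begin{equation}\label{inter}
Sz_v=(\lambda z_v+[\Lambda,z_v])S=d\tau_\lambda(v^*)S.
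\end{equation}

We claim that $\langle Sf,g\rangle_\lambda=\langle f,g\rangle_F$ for all polynomials $f,g$.
By analytic continuation we may assume that $\lambda$ is real. If $f$ is constant, both sides equal
$(f,g(0))_\tau$, by the normalization and by invariance under $w\mapsto e^{i\theta}w$.
If the claim holds for $f$ and all $g$, then \eqref{inter} and \eqref{adj} give
\[ \langle Sz_vf,g\rangle_\lambda=\langle d\tau_\lambda(v^*)Sf,g\rangle_\lambda=\langle Sf,\partial_vg\rangle_\lambda
=\langle f,\partial_vg\rangle_F=\langle z_vf,g\rangle_F. \]
The claim follows by induction on the degree of $f$.
\end{proof}

For $V=\BC$ the hypotheses hold trivially with $\bu=\mathbf0$, and we recover the formula of \cite{FK}.

\subsection{The normalizing constant}
The ratios $R$ do not require the value of $c_\lambda$. That value is essentially Harish-Chandra's formal degree
\cite{HC}. We include a proof, which follows his idea of comparing $G$ with its compact form.

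\begin{theorem}\label{const}
For any $V=V_\mu^\vee$ and any $\lambda$ satisfying \eqref{conv},
\[ c_\lambda=\prod_{\beta\in\Delta_{\fp^+}}\Bigl(\lambda-\frac p2+(\mu+\rho_\fk,\beta)\Bigr). \]
\end{theorem}
\begin{proof}
Put $\ell=\lambda-p$, and write $\propto$ for equality up to a non-zero factor independent of $\ell$.
Summing the normalization condition over an orthonormal basis of $V$, and using \eqref{polar} and \eqref{eig}, we get
\[ c_\lambda^{-1}\propto I(\ell):=\int_{[0,1]^r}\sum_\omega\prod_j(1-x_j)^{\ell+(\omega,\gamma_j)}J(x)\,dx, \]
where $\omega$ runs over the weights of $V_\mu$ with multiplicity. The function $I$ is rational: on each region
where the $x_j$ are ordered, expand $J$ in powers of the $1-x_j$ and integrate one variable at a time.

For infinitely many $\ell$ the weight $\mu+\ell\,d\chi$ is dominant integral for $\fg^\BC$. Let $L_\ell$ be the
irreducible representation with this highest weight of the simply connected compact group $U$ with Lie algebra
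$\fk+\sqrt{-1}\fp$. Let $P$ be the orthogonal projection onto its $\fp^+$-invariants, which form the
$\fk^\BC$-module $V_{\mu+\ell\,d\chi}$. Schur orthogonality gives
\[ \int_U\Vert PuP\Vert_{\mathrm{HS}}^2\,du=(\dim V)^2/\dim L_\ell. \]
The integrand is bi-invariant under the subgroup with Lie algebra $\fk$. In $SL(2,\BC)$ we have
\[ \exp\theta(e_j-e_j^*)=\exp(-\tan\theta\,e_j^*)\,(\cos\theta)^{h_j}\exp(\tan\theta\,e_j). \]
So at $u=\exp\sum_j\theta_j(e_j-e_j^*)$ the integrand is $\sum_\omega\prod_j(1-x_j)^{\ell+(\omega,\gamma_j)}$,
where $x_j=\sin^2\theta_j$. The radial part of Haar measure is \cite[Chapter I, \S5]{H}
\[ \prod_j|\sin2\theta_j|\,|\sin\theta_j|^{2b}\prod_{i<j}|\sin(\theta_i-\theta_j)\sin(\theta_i+\theta_j)|^d\,d\theta=J(x)\,dx. \]
Thus $I(\ell)\propto1/\dim L_\ell$. By Weyl's dimension formula,
$c_\lambda\propto\prod_{\beta\in\Delta_{\fp^+}}(\ell+(\mu+\rho,\beta))$ for these $\ell$, and so for all $\ell$ by rationality.
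Finally, substitute $w/\sqrt\lambda$ for $w$ in the Bergman integral. Since $h(w)\le e^{-|w|^2}$, dominated
convergence gives $c_\lambda/\lambda^n\to1$ as $\lambda\to+\infty$. So the factor of proportionality is $1$.
\end{proof}

\section{Norm computation: Explicit cases}
\subsection{Explicit roots}
We use the following coordinates, which agree with those of \cite{N}.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
G&\Delta_{\fp^+}&\gamma_j&2\rho_\fk&p&a_j\ (j\le r)\\\hline
Sp(r,\BR)&\ve_i+\ve_j\ (i\le j)&2\ve_j&\sum(r+1-2i)\ve_i&r+1&\frac12(j-1)\\\hline
SU(q,s)&\ve_i+\delta_j&\ve_j+\delta_j&
\begin{array}{c}\sum(q+1-2i)\ve_i\\{}+\sum(s+1-2j)\delta_j\end{array}&q+s&j-1\\\hline
SO^*(2s)&\ve_i+\ve_j\ (i<j)&\ve_{2j-1}+\ve_{2j}&\sum(s+1-2i)\ve_i&2s-2&2(j-1)\\\hline
Spin_0(2,n)&\begin{array}{c}\ve_0\pm\ve_i,\\ \ve_0\text{ if $n$ is odd}\end{array}&\ve_0\pm\ve_1&
\sum_{i\ge1}(n-2i)\ve_i&n&0,\ \frac{n-2}2\\\hline
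\end{array} \]
For $Sp(r,\BR)$ we have $(\ve_i,\ve_j)=\frac12\delta_{ij}$. For $SO^*(2s)$ and $Spin_0(2,n)$ the $\ve_i$ are
orthonormal, and in the latter case $d\chi=\ve_0$. For $SU(q,s)$ we put $\delta_j=-\ve_{q+j}$, and the form is
$(\ve_i,\ve_j)=\delta_{ij}-\frac1{q+s}$.

For the fibers of Theorems \ref{sp}--\ref{e6}, the weights $\mu$ given below have $k_0=k_s$ in the case of $SU(q,s)$
and $k_0=0$ in all other cases. So \eqref{conv} is exactly the stated range of convergence.
It remains to list the labels, to choose $\bu$, and to check (A1) and (A2). The stated ratio is then
$1/s_\bn(\lambda)$. In each case $|\bu|$ is visibly constant, and $\equiv$ denotes equality up to a term
independent of $\omega$.

\subsection{$Sp(r,\BR)$}
Here $\mu=\ve_1+\cdots+\ve_k$. By Theorem \ref{HKS} and the Pieri rule, the labels are the pairs
$(\bm,\omega)$ with $\omega=\bk$ as in Theorem \ref{sp}. We have $t=r$ and $\bu=\bk$. Since $k_j^2=k_j$,
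\[ Q(\omega)=\tfrac12\sum_jk_j(k_j+r+1-2j)\equiv-\sum_jjk_j\equiv\sum_j(u_j^2-2a_ju_j), \]
which is (A1). The roots in $\Delta_{\fp^+}$ have non-negative coordinates, and $n_j=\lceil\nu_j/2\rceil$.
This gives (A2) and proves Theorem \ref{sp}. \qed

\subsection{$SU(q,s)$}
Here $\mu=\sum k_j\delta_j$ and $\cP_\bm=V_\bm^{(q)\vee}\boxtimes V_\bm^{(s)}$, which gives the decomposition.
The $K$-type $V_\bm^{(q)\vee}\boxtimes V_\bn^{(s)}$ has $\omega=\sum_{j=1}^s(n_j-m_j)\delta_j$.
Take $t=s$, and $a_j=j-1$, $u_j=n_j-m_j$ for all $j\le s$. Then $|\bu|=|\bk|$ and
\[ Q(\omega)\equiv\sum_ju_j(u_j+s+1-2j)\equiv\sum_j(u_j^2-2a_ju_j). \]
The number $n_j$ is the $\delta_j$-coordinate of $\nu=\sum m_i\ve_i+\sum n_j\delta_j$, and a successor adds
a root $\ve_i+\delta_{j'}$ to $\nu$. This gives (A2) and proves Theorem \ref{su}. \qed

\subsection{$SO^*(2s)$}
We have $\gamma_\bm=(m_1,m_1,\ldots,m_r,m_r,[0])$, and both decompositions follow from the Pieri rule.
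Take $t=\lceil s/2\rceil$.

(1) Here $\mu=k\ve_1$ and $\omega=\sum_jk_j\ve_{2j-1}$. Take $u_j=k_j$ and $a_j=2(j-1)$ for all $j\le t$. Then
\[ Q(\omega)=\sum_jk_j(k_j+s+3-4j)\equiv\sum_j(u_j^2-2a_ju_j),\qquad n_j=\nu_{2j-1}. \]

(2) Here $\mu=\frac k2\sum_i\ve_i-k\ve_s$ and $\omega=\frac k2\sum_i\ve_i-\sum_jk_j\ve_{i_j}$, where $i_j=\min\{2j,s\}$.
Take $u_j=k-k_j$ and $a_j=i_j-2$ for all $j\le t$. Then $\bu(\mu)=(k,\ldots,k,0)$, and
\[ Q(\omega)\equiv\sum_j(k_j^2+2i_jk_j)\equiv\sum_j(u_j^2-2a_ju_j),\qquad n_j=\nu_{i_j}+\tfrac k2. \]

In both cases (A2) holds because the roots in $\Delta_{\fp^+}$ have non-negative coordinates.
This proves Theorem \ref{sostar}. \qed

\subsection{$Spin_0(2,n)$}
We write the $\ve_0$-coordinate first, so $\gamma_\bm=(|\bm|;m_1-m_2,0,\ldots,0)$. Dualizing a representation of
$\mathfrak{so}(n)$ at most changes the sign of the last coordinate. For even $n$, an outer automorphism changes this
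sign and preserves the data of the table. So we may assume $\mu=(k;k,\ldots,k)$.

For even $n$, apply \eqref{sorule} with $x=k$, $y=0$, $M=m_1-m_2$, and put $l=k-k_3$. For odd $n$ and $k=\frac12$,
apply Theorem \ref{rule} with $M=1$ and $\varpi$ the spin weight. The case $k=0$ is Theorem \ref{HKS}.
We obtain the stated decomposition, with
\[ \omega=(k;l,k,\ldots,k,l)\quad(n\text{ even}),\qquad\omega=(k;l,k,\ldots,k)\quad(n\text{ odd}). \]
We have $t=2$ and $\bu=(k+l,k-l)$. For odd $n$ the number $l^2=k^2$ is constant. So for both parities
\[ Q(\omega)\equiv2l^2+(n-2)l\equiv\sum_j(u_j^2-2a_ju_j). \]
For a successor with $\bm'=\bm+\be_i$ and $\nu'=\nu+\beta$, we have $n_j'-n_j=(\beta,\gamma_j)-\delta_{ij}$.
By the table, this is negative only if $j=i$ and $\beta=\gamma_{3-i}$, in which case $\omega'-\omega=\pm2\ve_1$.
That is impossible: for even $n$ the last coordinate of $\omega$ determines $l$, and for odd $n$ we have
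$|l|\le\frac12$. This gives (A2) and proves Theorem \ref{spin}. \qed

\subsection{$E_{6(-14)}$}
Here $\fk^\BC=\BC\oplus\mathfrak{so}(10,\BC)$ and $p=12$. The weight $\ve_0=d\chi$ has squared length $\frac43$ and is
orthogonal to the orthonormal weights $\ve_1,\ldots,\ve_5$. The roots in $\Delta_{\fp^+}$ are
$(\frac34;\pm\frac12,\ldots,\pm\frac12)$ with an even number of minus signs, and
\[ \gamma_1=(\tfrac34;\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad
\gamma_2=(\tfrac34;\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12),\qquad2\rho_\fk=(0;8,6,4,2,0). \]
We have $\mu=(\frac k2;k,0,0,0,0)$. Apply \eqref{sorule} with $x=\frac{m_1-m_2}2$, $y=m_2$, $M=k$, and note that
dualizing changes the signs of the $\ve_0$- and $\ve_5$-coordinates. This gives the stated decomposition, with
$\omega=(\frac k2;k_1-k_4,k_2,0,0,-k_3)$. Take $t=4$ and
\[ \bu=(k_1+k_2,\ k_1+k_3,\ k-k_1,\ k_4),\qquad(a_1,\ldots,a_4)=(0,3,4,7). \]
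Using $k=k_1+k_2+k_3+k_4$, we find $|\bu|=2k$ and
\[ \sum_ju_j^2=(k_1-k_4)^2+k_2^2+k_3^2+k^2,\qquad-2\sum_ja_ju_j=8(k_1-k_4)+6k_2-14k. \]
The sum of these two expressions is $\equiv Q(\omega)$, which is (A1).

For a successor with $\bm'=\bm+\be_i$ and $\nu'=\nu+\beta$, the difference $\omega'-\omega=\beta-\gamma_i$ has zero
$\ve_3$- and $\ve_4$-coordinates. So either $\beta=\gamma_i$ and $\bn'=\bn+\be_i$, or $\beta$ arises from $\gamma_i$ by
changing two of the signs in the positions $1,2,5$. The six possibilities are as follows.
\[ \begin{array}{|c|cc|cc|}\hline
&\multicolumn{2}{c|}{i=1}&\multicolumn{2}{c|}{i=2}\\
\text{signs changed}&\bk'-\bk&\bn'-\bn&\bk'-\bk&\bn'-\bn\\\hline
1,2&(0,-1,0,1)&\be_4&(-1,1,0,0)&\be_3\\
1,5&(-1,0,1,0)&\be_3&(0,0,-1,1)&\be_4\\
2,5&(0,-1,1,0)&\be_2&(0,1,-1,0)&\be_1\\\hline
\end{array} \]
Thus (A2) holds. Since $\bu(\mu)=(k,k,0,0)$, Theorem \ref{e6} follows. \qed

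\begin{remark}
Inserting the root data into Theorem \ref{const} gives the following values of $c_\lambda$.
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
Sp(r,\BR):&\prod_{i\le j}\bigl(\lambda+\frac12(\mu_i+\mu_j-i-j)\bigr),\\
SU(q,s):&\prod_{j=1}^s(\lambda-(j-1)+k_j-q)_q,\\
SO^*(2s):&\prod_{i<j}(\lambda+\mu_i+\mu_j+2-i-j),\\
Spin_0(2,n):&\Gamma(\lambda+2k)\,\Gamma(\lambda-\frac{n-2}2)\big/\bigl(\Gamma(\lambda+2k-\frac n2)\,\Gamma(\lambda-n+1)\bigr),\\
E_{6(-14)}:&(\lambda+k-7)_7\,(\lambda+k-4)\,(\lambda-11)_7\,(\lambda-8).
\end{array} \]
These are the constants of \cite{N}, apart from two misprints in its arXiv version: the factor
$(\lambda+k)_{2r-1}$ in Theorem 4.5 there should be $(\lambda+k-2r+1)_{2r-1}$, and $k$ should be $2k$ in the
constant of Theorem 4.7.
\end{remark}

\section{Analytic continuation of holomorphic discrete series}
Assume the hypotheses of Theorem \ref{key}, and let $\lambda$ be any real number. The identity \eqref{inter} still holds.
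So the image $M_\lambda$ of $S$ is the submodule of $\cP(\fp^+,V)$ generated by the constants. It is irreducible, because
differentiation produces a non-zero constant in any non-zero submodule. By \eqref{inter}, the formula
$(Sf,g)\mapsto\langle f,g\rangle_F$ defines an invariant Hermitian form on $M_\lambda$. Such a form is determined by its
restriction to $V$. Hence $M_\lambda$ is unitarizable if and only if $s_\bn(\lambda)\ge0$ for all labels.

For the classical groups these inequalities are worked out in \cite[Section 6]{N}. Theorem \ref{e6} now gives
a proof by norm computation of the following case of the classification in \cite{EHW,J}.

\begin{corollary}
In the setting of Theorem \ref{e6} with $k\ge1$, the module $M_\lambda$ is unitarizable if and only if
$\lambda\in\{4\}\cup[7,\infty)$.
\end{corollary}
\begin{proof}
We have $s_\bn(\lambda)=(\lambda+k)_{n_1-k}(\lambda+k-3)_{n_2-k}(\lambda-4)_{n_3}(\lambda-7)_{n_4}$, with $n_4\le n_3$.
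This is non-negative for $\lambda\ge7$. For $\lambda=4$ it vanishes unless $n_3=n_4=0$, and then it is positive.
Conversely, the labels $\bm=(1,0)$, $\bk=(k-1,0,1,0)$ and $\bm=(1,1)$, $\bk=(k-1,0,0,1)$ give the conditions
$\lambda-4\ge0$ and $(\lambda-4)(\lambda-7)\ge0$.
\end{proof}

\end{document}
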